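# A Smith-theoretic proof of the Arabadji–Baykur theorem on Nielsen realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arabadji and Baykur proved that, in each non-zero signature, all but finitely many indefinite unimodular forms occur on non-spin 4-manifolds with finite fundamental group for which Nielsen realization fails in order two. Their proof uses Seiberg–Witten theory for involutions and a manifold whose existence comes from a spin bordism computation. We replace these by a one-page fixed-point argument and an explicit surgered mapping torus. The proof also covers signature zero and all standard definite forms of rank at least two.

## 1. Introduction

Unless stated otherwise, 4-manifolds are smooth, closed, connected and oriented, and cohomology has coefficients in $\mathbb F_2$. An involution is a diffeomorphism of order exactly two. We write $\mathrm{Mod}(X)=\pi_0\mathrm{Diff}^+(X)$. The Nielsen realization problem asks whether finite subgroups of $\mathrm{Mod}(X)$ lift to $\mathrm{Diff}^+(X)$.

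### Known results

Realization fails for K3 surfaces, by Baraglia–Konno [BK] and Farb–Looijenga [FL]. Konno [K] showed that on a spin 4-manifold of non-zero signature, no Dehn twist about a 2-sphere is homotopic to a diffeomorphism of finite order. Konno, Miyazawa and Taniguchi [KMT] gave non-spin counterexamples. The main theorem of Arabadji and Baykur is the following.

**Theorem A** ([AB]). *Let $s\ne0$ be an integer. For all but finitely many indefinite unimodular forms $Q$ of signature $s$, there is a non-spin 4-manifold $X$ with finite fundamental group, intersection form $Q$, and an order two subgroup of $\mathrm{Mod}(X)$ that does not lift to $\mathrm{Diff}^+(X)$. The examples include irreducible manifolds realizing infinitely many intersection forms.*

Their Theorem B is the analogous existence statement for standard definite forms of rank at least five. Their Theorem C concerns a different question, about symplectic Torelli groups, and is not considered here.

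On simply connected manifolds, fixed-point methods give further non-realizability results, for larger groups or for the homological version of the problem. See Lee [Le], Baraglia [Ba] and Pesikoff [P]. Lin and Sha [LS] reprove the failure for K3-type manifolds and their blow-ups using families Seiberg–Witten theory. To my knowledge, the proof in [AB] is the only previous proof of Theorem A.

### New results

Call a 4-manifold $X$ **admissible** if

* $\pi_1(X)\cong(\mathbb Z/2)^k$ with $k\ge3$, and
* $x_1x_2x_3x_4\neq0$ for some classes $x_i\in H^1(X)$, not necessarily distinct.

A *$(\pm2)$-sphere* is a smoothly embedded 2-sphere of self-intersection $2$ or $-2$.

**Theorem 1.** *The Dehn twist about any $(\pm2)$-sphere in an admissible manifold $X$ has order two in $\mathrm{Mod}(X)$ and is not homotopic to a diffeomorphism of finite order.*

**Theorem 2.** *Consider the non-spin admissible manifolds that contain a $(\pm2)$-sphere.*

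*(a) They realize every form $p\langle1\rangle\oplus q\langle-1\rangle$ with $\max(p,q)\ge2$.*

*(b) For each $s\in8\mathbb Z$, they realize all but finitely many even indefinite unimodular forms of signature $s$.*

*(c) They include irreducible manifolds with indefinite forms whose signatures tend to $-\infty$.*

Indefinite unimodular forms are classified by rank, signature and parity. The odd ones are diagonal, and the even ones have signature divisible by 8 [MH]. So Theorems 1 and 2 imply Theorems A and B of [AB] in full. They also give more: $s=0$ is allowed, there are no odd exceptions when $s\ne0$, and rank five drops to rank two in the definite case.

### What is simpler

The proof of Theorem A in [AB] rests on three deep inputs.

1. Konno's obstruction [K], which is based on Kato's 10/8-type inequality in Seiberg–Witten theory with an involution.
2. Teichner's manifold [T2], which has signature $-1$ and a finite spin universal cover. It is obtained from a spectral sequence computation in spin bordism, and is needed because Konno's obstruction requires a spin manifold.
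3. The irreducibility of minimal elliptic surfaces.

We replace the first input by the classical Smith inequality, whose short proof is included. Our obstruction has no spin or signature hypothesis, and it survives connected sum with any simply connected manifold. The second input therefore becomes unnecessary: all the odd forms come from one explicit manifold by adding copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.

A standard result of the third kind is still quoted, in the last paragraph of §4, solely to certify that the examples in (c) are irreducible. Nothing else depends on gauge theory.

Several ideas are borrowed. Reading the fixed set from the action on homology is standard in dimension four; see Edmonds [E]. Factoring the classifying map through an orbit space is a classical device [BH, GLO]. Surgery on a mapping torus of $T^3$ comes from Cappell–Shaneson [CS], and Teichner [T1] used mapping tori to build rational homology 4-spheres with finite fundamental group (see [AH, §6]).

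## 2. The obstruction

### Dehn twists

A $(\pm2)$-sphere $S$ has a tubular neighbourhood diffeomorphic to
$$U=TS^2=\{(u,v)\in\mathbb R^3\times\mathbb R^3:\ |u|=1,\ u\cdot v=0\}.$$
Choose a smooth function $\psi$ equal to $\pi$ near $0$ and to $0$ on $[1,\infty)$. The Dehn twist $\tau$ rotates both $u$ and $v$ about the axis $u\times v$ through the angle $\psi(|v|)$. Near the zero section it is $(u,v)\mapsto(-u,-v)$, and it extends by the identity outside $U$.

As Kronheimer and Seidel observed [S], $\tau^2$ is isotopic to the identity with compact support in $U$. Indeed, $\tau^2$ is the rotation about $u\times v$ through $2\psi(|v|)$. First move the axis along $(1-t)\,u\times v+tu$; these maps are all the identity near the zero section. Once the axis is $u$, shrink the angle linearly to zero. Each map in this family preserves its axis and $|v|$, so it is inverted by negating the angle.

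Since $\tau_*[S]=-[S]\ne[S]$, the class of $\tau$ in $\mathrm{Mod}(X)$ has order exactly two.

### A bound on fixed sets

If $h$ is an involution of a closed manifold $Y$ with fixed set $P$, the Smith inequality in Borel's form says
$$\dim H^*(P)\le\dim H^*(Y)-2\operatorname{rank}(1+h^*).\tag{1}$$
We recall the proof; see [Br, Chapter VII]. For $n>\dim Y$, the equivariant cohomology group $H^n_{\mathbb Z/2}(Y,P)=H^n(Y/h,P)$ vanishes. Hence $H^n_{\mathbb Z/2}(Y)\cong H^n(P\times\mathbb{RP}^\infty)$, which has dimension $\dim H^*(P)$. The Serre spectral sequence bounds this by $\sum_j\dim H^{n-j}(\mathbb Z/2;H^j(Y))$. In positive degrees the group cohomology is $\ker(1+h^*)/\operatorname{im}(1+h^*)$, and (1) follows.

**Lemma 3.** *Let $h$ be an involution of a simply connected 4-manifold $Y$. If $h$ is homotopic to a free involution $g$, then $\dim H^*(\operatorname{Fix}h)\le4$.*

*Proof.* Let $q\colon Y\to\bar Y=Y/g$ be the quotient map and put $c=\chi(\bar Y)$. Since $\pi_1(\bar Y)=\mathbb Z/2$, the mod 2 Betti numbers of $\bar Y$ are $1,1,c,1,1$. Also $\dim H^*(Y)=\chi(Y)=2c$. In the exact transfer sequence
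$$H^1(\bar Y)\to H^2(\bar Y)\xrightarrow{q^*}H^2(Y)\xrightarrow{\mathrm{tr}}H^2(\bar Y)\to H^3(\bar Y),$$
the map $\mathrm{tr}$ has rank at least $c-1$, and $\ker q^*$ has dimension at most one. So $1+h^*=1+g^*=q^*\circ\mathrm{tr}$ has rank at least $c-2$. Now (1) gives the bound $2c-2(c-2)=4$. ∎

### The main argument

**Proposition 4.** *Let $X$ be admissible, and let $\varphi$ be a Dehn twist or the identity. Then $\varphi$ is not homotopic to an involution.*

*Proof.* We use only that $\varphi$ is compactly supported in a simply connected open set $U$, and that $\varphi^2$ is isotopic to the identity with compact support in $U$. Suppose $\varphi$ is homotopic to an involution $f$. Let $Y\to X$ be the universal cover, with deck group $G=(\mathbb Z/2)^k$.

**Step 1: $f$ lifts to an involution $F$ commuting with $G$.**
The preimage of $U$ consists of disjoint copies of $U$, permuted freely and transitively by $G$. Let $\varphi_1$ be the copy of $\varphi$ supported in one of them, and put
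$$\varphi_a=a\varphi_1a^{-1}\quad(a\in G),\qquad \Phi=\prod_{a\in G}\varphi_a.$$
The $\varphi_a$ have disjoint supports and satisfy $\varphi_a^2\simeq\mathrm{id}$. Their product $\Phi$ covers $\varphi$ and commutes with $G$.

Lift the homotopy from $\varphi$ to $f$, starting at $\Phi$. It ends at a lift $F$ of $f$, and $F$ commutes with $G$ by uniqueness of homotopy lifting. The deck transformation $F^2$ is homotopic to $\Phi^2\simeq\mathrm{id}$, so its Lefschetz number is $\chi(Y)>0$. It therefore has a fixed point, and $F^2=\mathrm{id}$.

**Step 2: for $1\ne g\in G$, the map $Fg$ has no fixed point.**
The map $Fg$ covers $f\ne\mathrm{id}$ and is an orientation-preserving involution. Its fixed set $P$ is thus a finite disjoint union of points and closed surfaces.

Choose an index two subgroup $G'\subset G$ with $g\notin G'$, and put $A=\prod_{a\in G'}\varphi_a$. Then $\Phi=A\cdot gAg^{-1}$ and $A\simeq A^{-1}$, so
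$$Fg\ \simeq\ \Phi g\ =\ AgA\ \simeq\ AgA^{-1}.$$
The last map is a free involution. By Lemma 3, $\dim H^*(P)\le4$.

Since $G$ commutes with $Fg$, it acts freely on $P$. So $\chi(P)$ is divisible by 8, and as $|\chi(P)|\le4$, we get $\chi(P)=0$.

Suppose $P\ne\emptyset$. Then some component has $\chi\le0$. This component is a surface of total mod 2 Betti number $4-\chi\ge4$, so it is all of $P$. Hence $P\to P/G$ is a connected regular covering of a torus or a Klein bottle. Its deck group $G$ is then generated by two elements, contradicting $k\ge3$.

**Step 3: the cup product gives a contradiction.**
By Step 2, $G$ acts freely on $Y/F$. So $Y/F\to X/f$ is a principal $G$-bundle, and its pullback along the quotient map $\rho\colon X\to X/f$ is $Y\to X$. The classifying map $X\to BG$ therefore factors through $\rho$ up to homotopy. It follows that every class in $H^1(X)$, and every product of such classes, is pulled back from $X/f$.

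On the other hand, take a sufficiently subdivided $f$-invariant triangulation of $X$ [I]. The fixed set of $f$ has dimension at most two, so $f$ interchanges the 4-simplices in pairs. Thus $\rho_*[X]=0$ mod 2. Every product $x_1x_2x_3x_4$ of degree one classes therefore vanishes, contradicting admissibility. ∎

**Proof of Theorem 1.** We saw that $\tau$ has order two in $\mathrm{Mod}(X)$. Suppose $f\simeq\tau$ has finite order. After passing to an odd power, we may assume that this order is $2^j$. We have $j\neq0$, since $\tau$ acts non-trivially on homology. Then $f^{2^{j-1}}$ is an involution homotopic to $\tau$ or to the identity, contradicting Proposition 4. ∎

## 3. Prescribing the intersection form

We use Wu's formula $w_2u=u^2$ for $u\in H^2(X)$, and two other standard facts.

**(F1)** Suppose $\pi_1(X)=G=(\mathbb Z/2)^k$. A model for $BG$ is obtained from $X$ by attaching cells of dimension at least three. So $H^2(BG)\to H^2(X)$ is injective and $H_2(X;\mathbb Z)\to H_2(BG;\mathbb Z)$ is surjective. The ring $H^*(BG)$ is polynomial on $k$ generators of degree one.

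**(F2)** For $x\in H^1(X)$, the class $x^2=Sq^1x$ is the reduction of an integral torsion class. As $H^4(X;\mathbb Z)$ is torsion-free, the product of $x^2$ with the reduction of any class in $H^2(X;\mathbb Z)$ is zero. In particular, $w_2\,xy=x^2y^2=0$ for all $x,y\in H^1(X)$.

### An admissible rational homology sphere

Let
$$\Lambda=\begin{pmatrix}-1&0&0\\0&1&2\\0&2&3\end{pmatrix}\in SL_3(\mathbb Z).$$
The matrix $\frac12(\Lambda-I)$ is integral with determinant 1. The mapping torus of $\Lambda\colon T^3\to T^3$ is orientable and has Euler characteristic zero. Perform surgery, with either framing, on the circle traced out by $0\in T^3$. The result $\Sigma$ has
$$\pi_1(\Sigma)=\mathbb Z^3/(\Lambda-I)\mathbb Z^3=(\mathbb Z/2)^3,\qquad\chi(\Sigma)=2.$$
So $H_2(\Sigma;\mathbb Q)=0$, while the mod 2 Betti numbers are $1,3,6,3,1$.

The homogeneous quadratic polynomials in three variables also form a space of dimension six. By (F1), $H^2(\Sigma)$ is therefore spanned by products of degree one classes. By Poincaré duality, some product of two such products is non-zero. Hence $\Sigma$ is admissible. Poincaré duality and (F2) also give $w_2(\Sigma)=0$.

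### Proof of Theorem 2(a)

The manifold
$$\Sigma\ \#\ p\,\mathbb{CP}^2\ \#\ q\,\overline{\mathbb{CP}}{}^2$$
is admissible and has form $p\langle1\rangle\oplus q\langle-1\rangle$. This form is odd, so the manifold is not spin. Tubing together projective lines in two equally oriented summands gives a $(\pm2)$-sphere. ∎

### Proof of Theorem 2(b)

An Enriques surface has fundamental group $\mathbb Z/2$ and signature $-8$, and its canonical bundle is the complexification of its non-trivial real line bundle [BHPV]. So its $w_2$ is the square of the generator of $H^1$.

Let $M$ be the connected sum of $\Sigma$ with one or more Enriques surfaces, their number and orientations chosen so that $\sigma(M)=s$. Then $H_1(M;\mathbb Z)=(\mathbb Z/2)^k$ with $k\geq4$, and $w_2(M)=e^2$ for some $0\ne e\in H^1(M)$. Let $L$ be the real line bundle with $w_1(L)=e$. Then $TM\oplus L\oplus L$ has $w_1=w_2=0$. Fix a spin structure on it.

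Abelianize $\pi_1(M)$ by surgery on finitely many disjoint circles representing commutators. Let $X$ be the result and $W$ the trace of the surgeries. The bundle $L$ is trivial on these circles, so it extends over $W$. Of the two framings of each circle, use the one for which the spin structure extends over the 2-handle, as a spin structure on $TW\oplus L\oplus L$.

The circles are null-homologous, so restriction identifies $H^1(M)\cong H^1(W)\cong H^1(X)$. By cobordism invariance, $X$ has signature $s$ and a non-zero fourfold product of degree one classes. Thus $X$ is admissible. By the choice of framings, $w_2(X)=e^2$. This class is non-zero by (F1), so $X$ is not spin. The intersection form of $X$ is even by (F2) and Wu's formula.

For $n\geq1$, the manifold $X\,\#\,n(S^2\times S^2)$ is admissible and non-spin, and it contains a diagonal sphere of square 2. These manifolds realize every even indefinite unimodular form of signature $s$ and rank greater than $b_2(X)$. ∎

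## 4. Irreducible examples

We prove Theorem 2(c) using complete intersections. We quote the following results.

**Lefschetz's theorems** [La]. *If $D$ is a smooth hyperplane section of a smooth complex projective $n$-fold $V$, then the pair $(V,D)$ is $(n-1)$-connected. If $n=3$, the kernel of $H_2(D;\mathbb Z)\to H_2(V;\mathbb Z)$ is generated by vanishing cycles, which are embedded spheres of self-intersection $-2$.*

**Irreducibility** [HK, Corollary 1]. *A closed symplectic 4-manifold with residually finite fundamental group and no symplectic sphere of square $-1$ is irreducible.*

**The construction.** Let $Z$ be a smooth projective surface with $\pi_1(Z)=(\mathbb Z/2)^3$ and $p_g(Z)=0$. The classical Campedelli surface is one [BHPV, Chapter VII]. It is the quotient of the intersection of four general diagonal quadrics in $\mathbb{CP}^6$ by $(\mathbb Z/2)^3$, acting freely through its seven non-trivial characters.

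Choose linearly independent classes $x,y\in H^1(Z)$. Their product is non-zero on a torus $\mathbb{RP}^1\times\mathbb{RP}^1$ in $B(\mathbb Z/2)^3$. By (F1) and Poincaré duality, there is a class $a\in H^2(Z;\mathbb Z)$ with
$$a\,xy\ne0\pmod 2.$$
Since $p_g(Z)=0$, the exponential sequence shows that $a$ is the class of a holomorphic line bundle.

Put $V=Z\times Z$, and use subscripts $1,2$ for pullbacks from the two factors. Fix an ample class $\ell$ on $V$. For large $m$, the classes
$$d_1=a_1+2m\ell,\qquad d_2=a_2+2m\ell$$
are very ample, and $K_V+d_1+d_2$ is ample. By Bertini's theorem we can choose smooth transverse divisors $D_1,D_2$ in these classes. Set $X_m=D_1\cap D_2$. We check the required properties for large $m$.

**Admissibility.** By Lefschetz, $\pi_1(X_m)=\pi_1(V)=(\mathbb Z/2)^6$. Modulo 2 we have
$$\langle x_1y_1x_2y_2,[X_m]\rangle=\langle x_1y_1x_2y_2\,a_1a_2,[V]\rangle=1.$$

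**Non-spin.** By adjunction, $w_2(X_m)$ is the restriction of $(w_2(Z)+a)_1+(w_2(Z)+a)_2$. We have $w_2(Z)+a\neq0$, because $a\,xy\ne0$ whereas $w_2(Z)\,xy=0$ by (F2). The restriction $H^2(V)\to H^2(X_m)$ is injective by Lefschetz, so $w_2(X_m)\ne0$.

**The intersection form.** The signature theorem gives
$$3\sigma(X_m)=\langle(p_1(V)-d_1^2-d_2^2)\,d_1d_2,[V]\rangle=-32m^4\langle\ell^4,[V]\rangle+O(m^3),$$
where $p_1$ is the Pontryagin class. So $\sigma(X_m)\to-\infty$. As $\ell$ has positive square on $X_m$, the form is indefinite.

**A $(-2)$-sphere.** By Lefschetz, $b_2(D_1)=b_2(V)$ is independent of $m$, while $b_2(X_m)\ge|\sigma(X_m)|\to\infty$. So $H_2(X_m;\mathbb Z)\to H_2(D_1;\mathbb Z)$ has a non-zero kernel, and $X_m$ contains a vanishing cycle.

**Irreducibility.** The canonical class $K$ of $X_m$ is ample, so it is represented by a Kähler form. A symplectic sphere $E$ of square $-1$ would have area $K\cdot E=-1$ by adjunction, which is impossible. Hence $X_m$ is irreducible by [HK].

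This proves Theorem 2(c) and completes the proof of Theorem A. ∎

## References

[AB] M. Arabadji and R. İ. Baykur, *Nielsen realization in dimension four and projective twists*, Adv. Math. 463 (2025), 110112; arXiv:2304.10399.

[AH] A. Adem and I. Hambleton, *Minimal Euler characteristics for even-dimensional manifolds with finite fundamental group*, Forum Math. Sigma 11 (2023), e24.

[Ba] D. Baraglia, *On the mapping class groups of simply-connected smooth 4-manifolds*, arXiv:2310.18819.

[BH] W. Browder and W.-C. Hsiang, *G-actions and the fundamental group*, Invent. Math. 65 (1982), 411–424.

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BK] D. Baraglia and H. Konno, *A note on the Nielsen realization problem for K3 surfaces*, Proc. Amer. Math. Soc. 151 (2023), 4079–4087.

[Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

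[CS] S. Cappell and J. Shaneson, *Some new four-manifolds*, Ann. of Math. 104 (1976), 61–72.

[E] A. Edmonds, *Aspects of group actions on four-manifolds*, Topology Appl. 31 (1989), 109–124.

[FL] B. Farb and E. Looijenga, *The Nielsen realization problem for K3 surfaces*, J. Differential Geom. 127 (2024), 505–549.

[GLO] D. Gottlieb, K. B. Lee and M. Özaydin, *Compact group actions and maps into $K(\pi,1)$-spaces*, Trans. Amer. Math. Soc. 287 (1985), 419–429.

[HK] M. J. D. Hamilton and D. Kotschick, *Minimality and irreducibility of symplectic four-manifolds*, Int. Math. Res. Not. (2006); arXiv:math/0509204, whose numbering we follow.

[I] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978), 199–220.

[K] H. Konno, *Dehn twists and the Nielsen realization problem for spin 4-manifolds*, Algebr. Geom. Topol. 24 (2024), 1739–1753.

[KMT] H. Konno, J. Miyazawa and M. Taniguchi, *Involutions, links, and Floer cohomologies*, arXiv:2304.01115.

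[La] K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology 20 (1981), 15–51.

[Le] S. E. B. Lee, *The Nielsen realization problem for high degree del Pezzo surfaces*, arXiv:2112.13500.

[LS] Y. Lin and Y. Sha, *On the homotopy coherent Nielsen realization problem for K3-type 4-manifolds*, arXiv:2606.24482.

[MH] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.

[P] E. Pesikoff, *Homological Nielsen realization for the manifolds $\#_n\mathbb{CP}^2$*, arXiv:2605.27537.

[S] P. Seidel, *Lectures on four-dimensional Dehn twists*, in Lecture Notes in Math. 1938, Springer, 2008, 231–267.

[T1] P. Teichner, *Topological 4-manifolds with finite fundamental group*, Ph.D. thesis, Mainz, 1992.

[T2] P. Teichner, *On the signature of four-manifolds with universal covering spin*, Math. Ann. 295 (1993), 745–759.
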